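\documentclass[letterpaper,11pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{parskip}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{{\rm E}\/}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Shift}{\mathbf{Shift}}
\newcommand{\Index}{\mathbf{Index}}
\newcommand{\Grid}{\mathbf{Grid}}
\newcommand{\Dyes}{D_\mathrm{yes}}
\newcommand{\Dno}{D_\mathrm{no}}

\title{A Short Proof of the Adaptivity Hierarchy\\ in the Huge Object Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

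\begin{document}
\maketitle

\begin{abstract}
A tester in the Huge Object model draws samples from a distribution over $\{0,1\}^n$ and pays for every bit that it reads from them. Adar and Fischer proved that the non-adaptive, locally-bounded, forward-only and bounded-memory versions of this model form a hierarchy with exponential separations. Their proof relies on palindromes, inverse permutations, symmetric matrices and parities, each with an analysis of its own.

We obtain the entire chain of separations from one construction, with a self-contained proof. The construction is a parity property in which entries may be left blank. Thanks to the blanks, the soundness of all our testers follows from one application of H\"older's inequality. The separations differ only in how the entries are arranged inside a sample, and each lower bound comes down to a union bound. For every fixed memory size the bounds match the original ones up to constants, and one of them improves by a factor of $\sqrt{\log n}$.
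\end{abstract}

\section{Introduction}

A property tester has to tell inputs that have a property from inputs that are far from having it, while seeing very little of the input. A string is accessed through queries, and a distribution through samples. The \emph{Huge Object model} of Goldreich and Ron \cite{GR23} has both kinds of access: the input is a distribution over long strings, and each sample can be inspected only by querying it.

Once there are queries, one can ask how much is gained by choosing them adaptively. Chakraborty, Fischer, Ghosh, Mishra and Sen \cite{CFGMS22} showed that the gain can be exponential, using a palindrome property that goes back to \cite{AKNS01}. Adar and Fischer \cite{AF24} then found a whole hierarchy between the two extremes. That hierarchy is the subject of this paper.

\subsection{The adaptivity hierarchy}

The models of \cite{AF24} restrict how the answers from one sample may affect the queries to another. A \emph{locally-bounded} algorithm is adaptive only within each sample. A \emph{forward-only} algorithm may use all of its past answers, but never returns to an earlier sample. A \emph{$k$-memory} algorithm keeps $k$ samples open for queries: the latest $k$ in the \emph{weak} version, and any $k$ of its choice in the \emph{strong} version.

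The main theorem of \cite{AF24} is a chain of exponential separations between these models. Its first link is taken from \cite{CFGMS22}. The second uses pairs of inverse permutations, a reduction to an auxiliary string testing model, and a count of bad paths in decision trees. The remaining links use symmetric matrices and their parity generalization. Their testers are analyzed by discarding rare keys and then bounding, case by case, the cost of fixing each constraint. We are not aware of another proof of the chain.

We show that one tester and one pair of hard distributions suffice for all of the links. No result of the above papers is used in the proof.

\subsection{Organization of the paper}

Section \ref{sec:prelim} recalls the models, and Section \ref{sec:overview} states the theorem and explains the ideas. Section \ref{sec:blocks} contains the construction and the lemmas that all separations share. Sections \ref{sec:na}--\ref{sec:mem} apply them to the models, from the weakest to the strongest.

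\section{Foundational preliminaries}\label{sec:prelim}

We write $[k]=\{1,\ldots,k\}$, and call a binary vector \emph{even} or \emph{odd} according to the sum of its entries. The definitions in this section are those of \cite{GR23,AF24}.

\subsection{Distances and the testing model}

For $x,y\in\{0,1\}^n$, let $d(x,y)$ be the fraction of positions in which they differ. For distributions $P,Q$ over $\{0,1\}^n$, the \emph{earth mover's distance} $d(P,Q)$ is the minimum of $\E_{(x,y)\sim T}[d(x,y)]$ over all couplings $T$ of $P$ and $Q$. A \emph{property} $\cP$ specifies, for every $n$, a compact set of distributions over $\{0,1\}^n$. We say that $P$ is \emph{$\eps$-far} from $\cP$ if $d(P,\cP)=\min_{Q\in\cP}d(P,Q)>\eps$. Throughout, $0<\eps\le 1$.

\begin{definition}[Test]
An algorithm has access to independent samples $x^1,\ldots,x^s$ from $P$, and each query reveals one bit of one sample. It is an \emph{$\eps$-test} for $\cP$ if its acceptance probability is above $2/3$ when $P\in\cP$ and below $1/3$ when $P$ is $\eps$-far from $\cP$. It is a \emph{one-sided} $\eps$-test if these probabilities are $1$ and below $1/2$, respectively.
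\end{definition}

\subsection{Restricted models}

A randomized algorithm in a model is a distribution over the deterministic algorithms (decision trees) of that model. In particular, the same coins may be used for different samples. The final decision may always depend on all of the answers.

\begin{definition}[Adaptivity models]
A deterministic algorithm is:
\begin{itemize}
\item \emph{non-adaptive}, if its set of queries is fixed;
\item \emph{locally-bounded}, if it runs a separate decision tree on each sample (its query complexity is the sum of the heights of these trees);
\item \emph{forward-only}, if after a query to $x^u$ it never queries $x^v$ with $v<u$;
\item \emph{weak $k$-memory}, if after a query to $x^u$ it never queries $x^v$ with $v\le u-k$;
\item \emph{strong $k$-memory}, if it maintains an adaptively chosen set of at most $k$ samples (the memory), every query goes to a sample in the memory, and a sample that leaves the memory never returns.
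\end{itemize}
\end{definition}

A non-adaptive algorithm is locally-bounded, and a locally-bounded algorithm becomes forward-only when its trees are run in order. A forward-only algorithm is weak $1$-memory, and a weak $k$-memory algorithm is strong $k$-memory.

\section{Overview of results and methods}\label{sec:overview}

\begin{theorem}[The adaptivity hierarchy]\label{th:main}
Fix $k\ge2$. For each row of the table below there is a property of distributions over $\{0,1\}^n$ such that, for all sufficiently large $n$:
\begin{itemize}
\item For every $\eps$, the stronger model has a one-sided $\eps$-test whose query complexity is within the upper bound.
\item Every $\eps_0$-test in the weaker model, even with two-sided error, obeys the lower bound.
\end{itemize}
\begin{center}\normalfont\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|lll|ll}
Property & Weaker model & $\eps_0$ & Lower bound & Stronger model & Upper bound\\\hline
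$\Shift$ & non-adaptive & $1/14$ & $\Omega(\sqrt n)$ & locally-bounded & $O(\eps^{-2}\log n)$\\
$\Index$ & locally-bounded & $1/14$ & $\Omega(\sqrt n)$ & forward-only & $O(\eps^{-2}\log n)$\\
$\Grid_2$ & forward-only & $1/14$ & $\Omega(\sqrt n)$ & weak $2$-memory & $O(\eps^{-2}\log n)$\\
$\Grid_k$ & strong $(k-1)$-memory & $1/(7k)$ & $\Omega(n^{1/(2k-2)})$ & weak $k$-memory & $O(k\eps^{-k}\log n)$
\end{tabular}
\end{center}
\end{theorem}

These are all the separations of \cite{AF24}, witnessed here by different properties. The dependence on $n$ and $\eps$ is at least as good in every row, and in the second row the lower bound of \cite{AF24} is $\Omega(\sqrt{n/\log n})$. The constants are not the same. For example, in the last row \cite{AF24} has $\eps_0=1/(6k)$, and the constant in its lower bound is larger by a factor of order $\sqrt k$.

\paragraph{The construction}
Each string announces a \emph{type} in $[k]$ and a \emph{key}, and carries a table of \emph{cells}. A \emph{layout} gives every cell a \emph{label}, which depends on the type and the key. The property requires that $k$ cells with a common label, one of each type, have even parity unless one of them is blank. To check such a constraint an algorithm must locate cells with a common label, and the layout determines how much adaptivity this takes.

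\paragraph{The upper bounds}
Without blanks, even a very rare key forces frequent keys to be consistent in their values, which is why \cite{AF24} treats rare keys separately. With blanks, the rarest participant of a violated constraint can simply withdraw from it. The cost is the minimum of $k$ probabilities, while the chance of catching the violation is proportional to their product. H\"older's inequality compares the two totals (Lemma \ref{lem:repair}).

\paragraph{The lower bounds}
We make all parities even or all parities odd. An algorithm sees no difference until it queries one label in all $k$ types (Lemma \ref{lem:reveal}). To do so in the weaker model, some query has to match a random key of which it is independent.

\paragraph{Relation to earlier constructions}
The property $\Grid_k$ is a variant of the parity property of \cite{AF24}. From that paper we take the encoded keys, the natural tester and its two rejection probabilities, the even and odd hard distributions, and the idea that a small memory forces an algorithm to guess a future key. The lower bounds use Yao's method \cite{Yao77}. The layout $\Index$ imitates the index problem of communication complexity (see \cite{KNR99}). Distributions of cyclic shifts, as in $\Shift$, were considered in \cite{GR23}, and encoded addresses were used to separate degrees of adaptivity in \cite{CG17}. What we add are the blanks with the resulting soundness proof, and the layouts, which make the first two separations instances of the same construction.

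\paragraph{Remaining open problems}
We do not address the questions left open in \cite{AF24}, such as whether strong $k$-memory is more powerful than weak $k$-memory.

\section{Properties and useful lemmas}\label{sec:blocks}

\subsection{Property building blocks}

Fix $k\ge2$, and let $m=\lfloor (n/6)^{1/(k-1)}\rfloor$, $J=\Z_m^{k-1}$ and $N=|J|$. For sufficiently large $n$ we have $6N\le n<7N$ and $km\le 2N$. We split a string $x\in\{0,1\}^n$ into a \emph{header} of $n-2N$ bits and $N$ \emph{cells} of two bits each, indexed by $J$. A cell is \emph{blank} if its first bit is $0$. Otherwise its second bit is called its \emph{value}.

An \emph{identifier} is a pair $(i,a)$ of a \emph{type} $i\in[k]$ and a \emph{key} $a\in\Z_m$. We store it in the header using the Hadamard code. Choose $r$ with $2N\le 2^r<4N$, and regard the $km$ identifiers as distinct vectors in $\F_2^r$. Let $C(v)$ be the list of inner products $\langle v,w\rangle$ for $w\in\F_2^r$, padded with zeros to length $n-2N$. Two distinct codewords differ in $2^{r-1}\ge N$ positions, and the $r$ positions indexed by the unit vectors spell out $v$.

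For an arbitrary string $x$, let $\id(x)$ be the identifier spelled by these $r$ positions, or $(1,0)$ if they spell no identifier. This defines the type and the key of $x$. The header of $x$ is \emph{valid} if it equals $C(\id(x))$.

\subsection{The three properties}

\begin{definition}[Layout]
A \emph{layout} consists of a set $\Gamma$ and a map $\lambda_{i,a}:J\to\Gamma$ for every identifier $(i,a)$. In a string with identifier $(i,a)$, the \emph{label} of cell $j$ is $\lambda_{i,a}(j)$. A tuple $(j_1,\ldots,j_k)\in J^k$ is \emph{aligned} for the keys $a_1,\ldots,a_k$ if $\lambda_{1,a_1}(j_1)=\cdots=\lambda_{k,a_k}(j_k)$.
\end{definition}

We use only the three layouts of Table \ref{tab:layouts}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
Layout & $\Gamma$ & $\lambda_{i,a}(j)$ & Aligned tuples\\\hline
$\Shift$ ($k=2$) & $\Z_m$ & $j+a$ & $(t-a_1,\,t-a_2)$ for $t\in\Z_m$\\
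$\Index$ ($k=2$) & $\Z_m$ & $a$ if $i=1$, and $j$ if $i=2$ & $(t,\,a_1)$ for $t\in\Z_m$\\
$\Grid_k$ & $\Z_m^k$ & $j$ with $a$ inserted as coordinate $i$ & one tuple: $j_i=(a_\ell)_{\ell\ne i}$ for $i\in[k]$
\end{tabular}
\caption{The layouts}\label{tab:layouts}
\end{table}

\begin{observation}\label{obs:layout}
In each of the three layouts:
\begin{enumerate}
\item[(a)] For every choice of keys, the aligned tuples are a $|\Gamma|^{1-k}$ fraction of $J^k$.
\item[(b)] If the keys are uniform and independent, and an aligned tuple is then drawn uniformly, then for every $i$ the cell $j_i$ is uniform in $J$ and independent of $a_i$.
\end{enumerate}
\end{observation}

\begin{proof}
Both parts can be read from the last column of the table. In (a), the fraction is $m/m^2$ for the first two layouts and $1/m^{k(k-1)}$ for the third.
\end{proof}

\begin{definition}[The property of a layout]
Strings $x^1,\ldots,x^k$ and a tuple $(j_1,\ldots,j_k)$ form a \emph{violation} if each $x^i$ has type $i$, the tuple is aligned for their keys, and the $k$ selected cells (cell $j_i$ of $x^i$) are non-blank with an odd sum of values. A distribution has the property if all strings in its support have valid headers and no violation can be formed from them.
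\end{definition}

Each property is named after its layout. It is a finite union of faces of the probability simplex, and hence compact. In the rest of this section, $\cP$ is any one of the three properties.

\subsection{A common tester}

Let $K(P)$ be the probability that the header of $x\sim P$ differs from $C(\id(x))$ at a uniformly random position. Let $I(P)$ be the probability that $k$ independent samples from $P$, together with a uniformly random tuple aligned for their keys, form a violation.

\begin{lemma}[Repair by blanking]\label{lem:repair}
Every distribution $P$ satisfies $d(P,\cP)\le K(P)+\frac k3\, I(P)^{1/k}$.
\end{lemma}

\begin{proof}
The \emph{profile} of a non-blank cell is the triple $(\gamma,i,b)$ of its label, the type of its string, and its value. Let $\mu(\gamma,i,b)$ be the probability that a uniformly random cell of $x\sim P$ is non-blank and has this profile. For $\gamma\in\Gamma$, define $\tau_\gamma\ge0$ by
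\begin{equation}\label{eq:tau}
\tau_\gamma^k=\sum_{(b_1,\ldots,b_k)\text{ odd}}\ \prod_{i=1}^k\mu(\gamma,i,b_i).
\end{equation}
Then $\sum_\gamma\tau_\gamma^k$ is the probability that $k$ independent samples, together with a uniformly random tuple from all of $J^k$, form a violation. By Observation \ref{obs:layout}(a) it equals $|\Gamma|^{1-k}I(P)$. H\"older's inequality now gives
\[
\sum_{\gamma}\tau_\gamma\le\Big(|\Gamma|^{k-1}\sum_\gamma\tau_\gamma^k\Big)^{1/k}=I(P)^{1/k}.
\]

Modify every string $x$ as follows: replace its header by $C(\id(x))$, and blank every cell whose profile satisfies $\mu(\gamma,i,b)\le\tau_\gamma$. Identifiers and labels do not change. A violation among the modified strings would have profiles $(\gamma,1,b_1),\ldots,(\gamma,k,b_k)$, with $(b_1,\ldots,b_k)$ odd and $\mu(\gamma,i,b_i)>\tau_\gamma$ for all $i$. This contradicts \eqref{eq:tau}, so the modified distribution belongs to $\cP$.

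The expected cost of replacing the header is at most $K(P)$. Each label has $2k$ profiles, so the expected fraction of cells that we blank is at most $2k\sum_\gamma\tau_\gamma\le 2k\,I(P)^{1/k}$. Blanking a cell changes one bit and there are $N\le n/6$ cells, which gives the bound.
\end{proof}

\begin{algorithm}[H]
\caption{One round of the test for $\cP$}\label{alg:round}
\begin{algorithmic}
\State \textbf{take} $k$ new samples $x^1,\ldots,x^k$.
\State \textbf{choose} a header position $p$ and $t\in\Z_m$, uniformly and independently.
\State \textbf{query} each sample at $p$ and at the $r$ positions that give its identifier.
\If{the layout is $\Grid_k$ and the $k$ types are distinct}
\State rename the samples so that $x^i$ has type $i$.
\EndIf
\State \textbf{let} $a_i$ be the key of $x^i$, and $(j_1,\ldots,j_k)$ the tuple that Table \ref{tab:layouts} gives for these keys and $t$.
\State \textbf{query} both bits of cell $j_i$ of $x^i$, for each $i\in[k]$.
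\State \textbf{reject} if some $x^i$ differs from $C(\id(x^i))$ at $p$, or if the samples and the tuple form a violation.
\end{algorithmic}
\end{algorithm}

The order of the queries within a round will be chosen later, to suit each model.

\begin{lemma}\label{lem:test}
Running $\lceil22\eps^{-k}\rceil$ independent rounds of Algorithm \ref{alg:round}, and accepting at the end if none of them rejected, is a one-sided $\eps$-test for $\cP$ with $O(k\eps^{-k}\log n)$ queries.
\end{lemma}

\begin{proof}
A round makes $k(r+3)=O(k\log n)$ queries, and never rejects a member of $\cP$. If $P$ is $\eps$-far from $\cP$, then $\max\{K(P),\,k!\,I(P)\}>\eps^k/11$. Indeed, otherwise Lemma \ref{lem:repair} and $k!\ge(k/e)^k$ would give $d(P,\cP)\le(\frac1{11}+\frac e3)\eps<\eps$.

A round finds a header error with probability at least $K(P)$. It finds a violation with probability $I(P)=\frac12k!\,I(P)$ for $\Shift$ and $\Index$. For $\Grid_k$ this probability is $k!\,I(P)$, since the types may arrive in any order. Hence each round rejects with probability more than $\eps^k/22$, and the test accepts with probability at most $1/e$.
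\end{proof}

\subsection{Common hard distributions}

Given $z:\Gamma\to\{0,1\}^k$, we call the bit $z(\gamma)_i$ the $i$th \emph{share} of the label $\gamma$.

\begin{definition}[$U_z$, $\Dyes$ and $\Dno$]
The distribution $U_z$ draws a uniform identifier $(i,a)$ and returns the string with header $C(i,a)$ in which every cell is non-blank and has the $i$th share of its label as its value. $\Dyes$ draws each $z(\gamma)$ independently and uniformly from the even vectors, and outputs $U_z$. $\Dno$ does the same with the odd vectors.
\end{definition}

In the support of $U_z$, aligned cells of strings of types $1,\ldots,k$ hold the $k$ shares of one label. Thus $\Dyes$ always outputs a member of $\cP$, while under $\Dno$ every such choice of cells is a violation.

\begin{lemma}\label{lem:far}
If $z(\gamma)$ is odd for every $\gamma$, then $U_z$ is $\frac1{7k}$-far from $\cP$.
\end{lemma}

\begin{proof}
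Let $T$ be a coupling of $U_z$ with some $Q\in\cP$. Independently for each $i\in[k]$, draw $(x^i,y^i)$ from $T$ conditioned on the first string having type $i$. The keys of $x^1,\ldots,x^k$ are uniform and independent. Draw a uniform tuple $(j_1,\ldots,j_k)$ aligned for them. This tuple forms a violation with $x^1,\ldots,x^k$ but not with $y^1,\ldots,y^k$. Hence, for some $i$, the strings $x^i$ and $y^i$ differ in the header or in cell $j_i$. Call this event $B_i$.

Conditioned on $(x^i,y^i)$, the probability of $B_i$ is at most $\frac nN d(x^i,y^i)$. If the headers differ, this is because both are valid, so the bound is at least $1$. If they agree, it is because $j_i$ is uniform, by Observation \ref{obs:layout}(b). Each type has probability $1/k$ in $U_z$, and so
\[
1\le\sum_{i=1}^k\Pr[B_i]\le\frac nN\sum_{i=1}^k\E\big[d(x^i,y^i)\big]=\frac{kn}N\E_{(x,y)\sim T}[d(x,y)].
\]
Therefore $d(U_z,\cP)\ge\frac N{kn}>\frac1{7k}$.
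\end{proof}

Consider an algorithm running on $U_z$. A query to either bit of a cell with label $\gamma$, in a sample of type $i$, is said to \emph{touch} $\gamma$ and its $i$th share. A run is \emph{revealing} if it touches all $k$ shares of some label.

\begin{lemma}\label{lem:reveal}
Suppose that for all $z$ and $q$, every deterministic $q$-query algorithm in some model has a revealing run on $U_z$ with probability at most $q^2/m$. Then every $\frac1{7k}$-test for $\cP$ in that model makes more than $\sqrt{m/3}$ queries.
\end{lemma}

\begin{proof}
Fix a deterministic $q$-query algorithm in the model, and condition on the identifiers of all samples, which are independent of $z$. Each root-to-leaf path of the algorithm now touches a fixed set of shares, and whether the run follows this path depends only on those shares. Any $k-1$ coordinates of a uniform even vector, or of a uniform odd vector, are independent uniform bits. So each non-revealing path has the same probability under $\Dyes$ and under $\Dno$. Summing over the accepting paths and averaging over the identifiers,
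\[
\Pr_{\Dyes}[\text{accept}]-\Pr_{\Dno}[\text{accept}]\le\Pr_{\Dyes}[\text{revealing}]\le q^2/m.
\]
By averaging over the coins, the same holds for randomized algorithms. For a $\frac1{7k}$-test the left side exceeds $1/3$, by Lemma \ref{lem:far}.
\end{proof}

In the three lower bounds below we verify the hypothesis of Lemma \ref{lem:reveal}. Thus $z$ and a deterministic $q$-query algorithm are fixed, and the only randomness is in the identifiers of the samples, which are uniform and independent. We write $a_u$ for the key of $x^u$.

\section{The non-adaptive model}\label{sec:na}

\begin{theorem}\label{th:shift-lb}
Every non-adaptive $\frac1{14}$-test for $\Shift$ makes more than $\sqrt{m/3}$ queries.
\end{theorem}

\begin{proof}
A revealing run queries a cell $j$ of a sample $x^u$ and a cell $j'$ of another sample $x^v$ such that $j+a_u=j'+a_v$. The queries are fixed, so each of the at most $q^2$ pairs of queries does this with probability at most $1/m$. Lemma \ref{lem:reveal} applies.
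\end{proof}

\section{The locally-bounded model}\label{sec:local}

\subsection{Exponential separation from the non-adaptive model}

\begin{theorem}\label{th:shift-ub}
$\Shift$ has a locally-bounded one-sided $\eps$-test with $O(\eps^{-2}\log n)$ queries.
\end{theorem}

\begin{proof}
Use Lemma \ref{lem:test}. Once the coins $p$ and $t$ are fixed, Algorithm \ref{alg:round} reads fixed header positions of $x^i$ and then its cell $t-a_i$. This depends only on answers from $x^i$ itself.
\end{proof}

\subsection{Polynomial lower bound for \texorpdfstring{$\Index$}{Index}}

\begin{theorem}\label{th:index-lb}
Every locally-bounded $\frac1{14}$-test for $\Index$ makes more than $\sqrt{m/3}$ queries.
\end{theorem}

\begin{proof}
All cells of a type $1$ sample $x^u$ have the label $a_u$, and in a type $2$ sample only cell $a_u$ has this label. So a revealing run queries some sample $x^u$, and also queries cell $a_u$ of another sample $x^v$. There are at most $q$ indexes $u$ whose tree makes a query, and at most $q$ pairs $(v,\ell)$ for which the tree of $x^v$ has an $\ell$th query. The location of that query is a function of $x^v$ alone, so for $v\ne u$ it lies in cell $a_u$ with probability at most $1/m$. By the union bound, Lemma \ref{lem:reveal} applies.
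\end{proof}

\section{The forward-only model}\label{sec:forward}

\begin{theorem}\label{th:index-ub}
$\Index$ has a forward-only one-sided $\eps$-test with $O(\eps^{-2}\log n)$ queries.
\end{theorem}

\begin{proof}
Use Lemma \ref{lem:test}. In each round, first read the header positions and cell $t$ of $x^1$, and then read the header positions and cell $a_1$ of $x^2$.
\end{proof}

The lower bound against this model is the case $k=2$ of Theorem \ref{th:grid-lb}.

\section{The constant memory model}\label{sec:mem}

\subsection{Polynomial lower bound for \texorpdfstring{$\Grid_k$}{Grid}}

\begin{theorem}\label{th:grid-lb}
Every strong $(k-1)$-memory $\frac1{7k}$-test for $\Grid_k$ makes more than $\sqrt{m/3}$ queries.
\end{theorem}

\begin{proof}
A sample with identifier $(i,a)$ has a cell labeled $\gamma$ exactly when $a=\gamma_i$. For a fixed $\gamma$ and a uniform identifier, this has probability $1/m$. Call a sample \emph{guessed} if one of its labels was touched before the sample was first queried. Conditioned on the run so far and on the identifiers of the samples queried so far, the identifier of a newly queried sample is uniform. At most $q$ labels have been touched, so the sample is guessed with probability at most $q/m$. Hence the probability that some queried sample is guessed is at most $q^2/m$.

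It remains to show that a revealing run has a guessed sample. Take $k$ queries that touch the $k$ shares of a label $\gamma$. They go to $k$ distinct samples, each of which has a cell labeled $\gamma$. Consider the moment of the earliest of these queries. Each of the other $k-1$ samples is queried after this moment. If none of them is guessed, then each was also queried before this moment, and so is in the memory at this moment. Together with the sample being queried, this puts $k$ samples in the memory, a contradiction. Lemma \ref{lem:reveal} applies.
\end{proof}

\subsection{Logarithmic weak \texorpdfstring{$k$}{k}-memory test}

\begin{theorem}\label{th:grid-ub}
$\Grid_k$ has a weak $k$-memory one-sided $\eps$-test with $O(k\eps^{-k}\log n)$ queries.
\end{theorem}

\begin{proof}
Use Lemma \ref{lem:test}. Each round queries $k$ consecutive samples, and later rounds never return to them.
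\end{proof}

\begin{proof}[Proof (of Theorem \ref{th:main})]
Recall that $m=\Theta(n^{1/(k-1)})$, where $k=2$ in the first three rows. The first row follows from Theorems \ref{th:shift-lb} and \ref{th:shift-ub}, the second from Theorems \ref{th:index-lb} and \ref{th:index-ub}, and the fourth from Theorems \ref{th:grid-lb} and \ref{th:grid-ub}. The third row follows from the fourth with $k=2$, since a forward-only algorithm is strong $1$-memory.
\end{proof}

\end{document}
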